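\documentclass[12pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\spin}{\mathfrak{spin}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Spin}{\mathbf{Spin}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ug}{\mathcal{U}\mathfrak{g}}
\newcommand{\e}{\varepsilon}
\newcommand{\te}{{\tilde\varepsilon}}
\newcommand{\la}{\lambda}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newenvironment{proof}[1][Proof]{\par\noindent\textbf{#1:}\quad}{\hfill$\Box$\par\medskip}
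\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}
\title{The Weitzenb\"ock Machine via Weyl Group Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Semmelmann and Weingart classified the Weitzenb\"ock formulas for the holonomies $\SO(n)$, $\UU(n)$, $\SU(n)$, $\G_2$ and $\Spin(7)$ in two ways, by a basis and by the matrix of an involution. We give a short proof of both classifications. The hard step was to find the Bochner identities of the two exceptional holonomies. We obtain them together and by hand: their coefficients are cubic polynomials in the highest weight, and the Weyl group supplies all three linear factors.
\end{abstract}

\tableofcontents

\section{Introduction}

The Bochner method starts from a combination of squares of first order operators which turns out to be a curvature term. For applications one wants to know all such combinations on a given vector bundle. Semmelmann and Weingart \cite{SW} determined them for Riemannian manifolds $M$ with reduced holonomy group
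\[
 G\;=\;\SO(n),\quad \UU(n),\quad \SU(n),\quad \G_2\quad\text{or}\quad\Spin(7).
\]
In this article we give a simpler proof of their classification. We take $n\ge3$ for $\SO(n)$ and $\SU(n)$, as $\SO(2)=\UU(1)$ and $\SU(2)=\Sp(1)$. The quaternionic holonomies, which \cite{SW} leaves aside, are covered by Remark \ref{quat}.

\medskip
Let $\g$ and $T$ be the complexified holonomy algebra and holonomy representation. Let $V=V_\la$ be an irreducible representation of $\g$ of highest weight $\la$, and put $l:=\la+\rho$, where $\rho$ is half the sum of the positive roots. The product $T\otimes V$ is a sum of distinct representations $V_{\la+\e}$, where $\e$ runs through certain weights of $T$ called \emph{relevant}. The projections $\pr_\e$ to the summands define the generalized gradients $T_\e=\pr_\e\circ\nabla$ on the bundle associated to $V$. They form a basis of the commutative algebra
\[
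 \W\;:=\;\End_\g(T\otimes V)\;=\;(\End T\otimes\End V)^\g
\]
of \emph{Weitzenb\"ock formulas}, in which $F=\sum f_\e\pr_\e$ stands for the operator $-\sum f_\e T_\e^*T_\e$. This algebra has a unit $\one$ and a scalar product
\[
 \ip F{F'}\;:=\;\frac{\tr(FF')}{\dim V}\;=\;\sum_\e d_\e f_\e f'_\e,
 \qquad d_\e\;:=\;\frac{\dim V_{\la+\e}}{\dim V}.
\]
It contains the \emph{conformal weight operator} $B:=-\sum X_i\otimes X_i=\sum b_\e\pr_\e$, where $\{X_i\}$ is an orthonormal basis of $\g$ for the form $-\frac12\tr_TXY$.

Transposition in $\End T$ defines the \emph{twist} $\tau$ of $\W$, and $F$ is a pure curvature term exactly when $\tau F=-F$. For $\SO(n)$, $\G_2$ and $\Spin(7)$ the splitting $\End T=\C\oplus\Sym^2_0T\oplus\g\oplus\g^\perp$, with $\g^\perp$ the complement of $\g$ in $\so(T)$, divides $\W$ into four \emph{classes}
\[
 \W\;=\;\W_\C\oplus\W_{\Sym^2_0T}\oplus\W_\g\oplus\W_{\g^\perp}.
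\]
The formulas in the last class have curvature term zero and are called \emph{Bochner identities}. With the notation for weights fixed in Section \ref{hol} the classification reads as follows.

\begin{Theorem}[Classification of Weitzenb\"ock Formulas]\label{main}\leavevmode
\begin{enumerate}
\item[(a)] For $\G_2$ and $\Spin(7)$ the class $\W_{\g^\perp}$ is spanned by $\beta=\sum\beta_\e\pr_\e$, where
\begin{equation}\label{beta}
 \beta_\e\;=\prod_{\substack{\alpha\text{ short root}\\(\alpha,\e)>0}}\big(\ip l{\alpha^\vee}-1\big)\qquad\text{for }\e\ne0,
\end{equation}
and $\beta_0=6(a^2+3ab+3b^2+5a+9b+6)$ for $\G_2$ and $\la=a\omega_1+b\omega_2$. We have $\beta=0$ if and only if $\la$ is orthogonal to the short simple root. For $\SO(n)$ we put $\beta:=0$.

\item[(b)] For $\SO(n)$, $\G_2$ and $\Spin(7)$ apply the Gram--Schmidt process to
\begin{equation}\label{seq}
 \one,\quad B,\quad B^2,\quad\beta,\quad B^3,\quad\beta B,\quad B^4,\quad\beta B^2,\quad\ldots
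\end{equation}
and discard zero vectors. Give $B$ degree $1$ and $\beta$ degree $3$. A term of degree $k$ yields a vector which lies in a single class and has $\tau$--eigenvalue $(-1)^k$. For $\SO(n)$ and $\G_2$ it is a polynomial in $B$. These vectors form a basis of $\W$, with one exception: if $G=\SO(2r)$, $(\la,\e_r)=0$ and $\pm\e_r$ are relevant, one has to add $\pr_{\e_r}-\pr_{-\e_r}$, which has eigenvalue $-1$.

\item[(c)] For the same groups the matrix defined by $\tau\,\pr_\e=\sum_\te\tau_{\e\te}\,\pr_\te$ satisfies
\begin{equation}\label{mat}
 (b_\e+b_\te+s)\,\tau_{\e\te}\;=\;d_\e\Big(p-2\,\frac{\beta_\e\beta_\te}{\ip\beta\beta}\Big)-q\,\delta_{\e\te},
\end{equation}
where the fraction is omitted if $\beta=0$, and
\[
 (s,p,q)\;=\;(n-1,\,1,\,1),\qquad(\tfrac{13}3,\,\tfrac23,\,\tfrac13),\qquad(\tfrac{11}2,\,\tfrac34,\,\tfrac12)
\]
respectively. For each $\te$ the factor on the left vanishes for at most one $\e$, and this entry is determined by $\sum_\e\tau_{\e\te}=1$. It is also the value at $\la$ of the rational function obtained by solving \eqref{mat}, except for the entry $\tau_{00}$ of $\SO(2r+1)$, where both sides vanish identically.

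\item[(d)] For $\UU(n)$ and $\SU(n)$ write $T=E\oplus\bar E$. Then $\tau_{\e\te}=d_\e/(b_\e+b_\te+n)$ if one of $\e,\te$ is a weight of $E$ and the other of $\bar E$, and $\tau_{\e\te}=0$ otherwise. The vectors $\pr_\e\pm\tau\,\pr_\e$, for the relevant weights $\e$ of $\bar E$, form a basis of the $(\pm1)$--eigenspace of $\tau$.
\end{enumerate}
\end{Theorem}

The difficult part is (a), on which the exceptional cases of (b) and (c) depend. Its proof in \cite[Section 8]{SW} uses Kostant's freeness theorem, tables of generalized exponents, the bicommutant theorem and a filtration property of the comultiplication. For $\Spin(7)$ it also needs the quartic Casimir and two calculations by computer algebra. We use none of these. The component of $B^3$ in $\W_{\g^\perp}$ has coefficients of degree at most three in $\la$, and it vanishes on the wall of the Weyl chamber where there is no Bochner identity. Moving this wall by the Weyl group gives the three factors in \eqref{beta}. Part (b) then follows from one induction for all three groups, which includes a complete eigenbasis for $\Spin(7)$.

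\medskip
The setup, the Recursion Formula, its use as a matrix equation and the use of orthogonalization are due to Semmelmann and Weingart. We prove again what we need of them. Conformal weights go back to Fegan \cite{F} and Gauduchon \cite{G}. The Riemannian case was treated earlier by Branson \cite{B}, Calderbank, Gauduchon and Herzlich \cite{CGH} and Homma \cite{H2}, and the K\"ahler case by Homma \cite{H1}. The ideas behind Section \ref{boch} are classical in representation theory. Polynomial eigenvalues permuted by the Weyl group appear in Kostant's work on tensor products \cite{K}, and linear factors attached to roots appear in the determinants of Parthasarathy, Ranga Rao and Varadarajan \cite{PRV}; see also \cite{KNV}. Our contribution is their application to the Bochner identities. No result of these papers is used.

\section{Weights of the Holonomy Representation}\label{hol}

The form $-\frac12\tr_TXY$ induces a scalar product $(\,,)$ on weights, normalized by $\sum_\e(\e,\xi)^2=2(\xi,\xi)$, where $\e$ runs through the weights of $T$. These weights have multiplicity one and are as follows, with $\e_1$ the highest.
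\begin{itemize}
\item For $\so_n$ they are $\pm\e_1,\ldots,\pm\e_r$ with $r=\lfloor n/2\rfloor$, and $0$ if $n$ is odd. For $\uu_n$ they are the weights $\e_1,\ldots,\e_n$ of $E$ and their negatives. The $\e_k$ are orthonormal.
\item For $\g_2$ they are $0$ and the short roots $\pm\e_1,\pm\e_2,\pm\e_3$, of squared length $\frac23$, with $\e_1=\e_2+\e_3$. The fundamental weights are $\omega_1=\e_1$ and $\omega_2=\e_1+\e_2$.
\item For $\spin_7$ they are $\frac12(\pm\eta_1\pm\eta_2\pm\eta_3)$, where the $\eta_k$ are the positive short roots and are orthonormal. We put $\e_4:=\frac12(\eta_1-\eta_2-\eta_3)$. The fundamental weights are $\omega_1=\eta_1$, $\omega_2=\eta_1+\eta_2$ and $\omega_3=\e_1$.
\end{itemize}
For $\so_{2r+1}$, $\g_2$ and $\spin_7$ let $\alpha_0$ be the short simple root. In the two exceptional cases $\g^\perp$ is the $7$--dimensional representation, whose weights are $0$ and the short roots.

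For $\SU(n)$ we extend $V$ to $\UU(n)$. As $n\ge3$, the weights $\pm\e_k$ stay distinct on $\su_n$, so by Lemma \ref{rel} below the two groups have the same $\W$ and $\tau$. We therefore treat $\UU(n)$ only, and take $B$ to be that of $\uu_n$.

Besides the Poincar\'e--Birkhoff--Witt theorem and Weyl's dimension formula we use three textbook facts \cite[\S\S22--24]{Hu}.
\begin{itemize}
\item The Casimir $\sum X_i^2$ acts on $V_\mu$ by $C_\mu=-(\mu,\mu+2\rho)$.
\item (Brauer) The character of $U\otimes V_\la$ is $\sum\chi_{\la+\e}$, summed over the weights $\e$ of $U$ with multiplicity. Here $\chi_\mu$ is Weyl's character quotient, which is alternating in $\mu+\rho$ under the Weyl group.
\item (Harish-Chandra) A central element of the enveloping algebra $\Ug$ acts on $V_\la$ by a polynomial in $l$ which is invariant under the Weyl group.
\end{itemize}

\begin{Lemma}[Relevant Weights]\label{rel}
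Let $U=T$, or $U=\g^\perp$ in exceptional holonomy. Then $U\otimes V_\la$ contains one copy of $V_{\la+\e}$ for each weight $\e\neq0$ of $U$ with $\la+\e$ dominant, one copy of $V_\la$ if $0$ is a weight of $U$ and $\ip\la{\alpha_0^\vee}\ge1$, and nothing else.
\end{Lemma}

\begin{proof}
We have $\ip\e{\alpha^\vee}\ge-1$ for all weights $\e$ of $U$ and simple roots $\alpha$, except for $\e=-\alpha=-\alpha_0$. This exception occurs exactly when $0$ is a weight. So if $\la+\e$ is not dominant, there are two possibilities. Either $l+\e$ lies on a wall and $\chi_{\la+\e}=0$. Or $\e=-\alpha_0$ and $\ip\la{\alpha_0^\vee}=0$, in which case $l+\e$ is a reflection of $l$, and $\chi_{\la+\e}=-\chi_\la$ cancels the term of the zero weight.
\end{proof}

The Casimir acts on $T$ by a scalar $C_T$, and on $T\otimes V$ by $C_T+C_\la-2B$. Hence
\begin{equation}\label{b}
 b_\e\;=\;(l,\e)+\tfrac12(\e,\e)+\tfrac12C_T,
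 \qquad
 d_\e\;=\;\prod_{\alpha>0}\frac{(l+\e,\alpha)}{(l,\alpha)}.
\end{equation}
We use \eqref{b} to define $b_\e$ and $d_\e$ as functions of $l$ for all weights $\e$ of $T$. Both are \emph{equivariant}: they do not change when a Weyl group element is applied to $l$ and $\e$ simultaneously.

\begin{Lemma}[Separation of Conformal Weights]\label{sep}
Let $G$ be $\SO(n)$, $\G_2$ or $\Spin(7)$. Suppose that $\e$ is relevant and $b_\e=b_{\e'}$ for another weight $\e'$ of $T$. Then $\e'=-\e$ and $(l,\e)=0$, and either $G=\SO(2r)$ and $\e=\pm\e_r$, or $G=\Spin(7)$ and $\e=\pm\e_4$.
\end{Lemma}

\begin{proof}
Apart from these two pairs, any two weights of $T$ are joined by a descending chain of weights with steps $\mu\mapsto\mu-\alpha$, $\alpha$ simple. In such a step $b_\mu-b_{\mu-\alpha}=(\la+\mu,\alpha)$. This is positive unless $\mu=0$, $\alpha=\alpha_0$ and $(\la,\alpha_0)=0$. In that case it is zero, but neither end of the step is relevant. For the two pairs we have $b_\e-b_{-\e}=2(l,\e)$.
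\end{proof}

\section{The Twist on the Space of Weitzenb\"ock Formulas}

We can view $F=\sum A_j\otimes M_j\in\W$ as the invariant map
\[
 T\otimes T\otimes V\longrightarrow V,\qquad x\otimes y\otimes v\longmapsto\sum\ip x{A_jy}\,M_jv.
\]
Then $\tau$ exchanges $x$ and $y$. Since $T_\e^*T_\e=\nabla^*\pr_\e\nabla$, the operator $-\sum f_\e T_\e^*T_\e$ is the composition $F\circ\nabla^2$. Its principal symbol $F(\xi\otimes\xi\otimes\cdot)$ vanishes exactly when $\tau F=-F$. In that case the operator is $\frac12F\circ R$ for the curvature $R$. It is zero for $F\in\W_{\g^\perp}$, because $R$ lies in $\Sym^2\g$. This justifies the terminology of the introduction.

The trace form of $\End T$ is invariant under transposition, and the four summands of $\End T$ are orthogonal for it. So $\tau$ is an isometry and the classes are orthogonal. The twist is $+1$ on $\W_\C=\C\one$ and on $\W_{\Sym^2_0T}$, and $-1$ on the other two classes. Clearly $B\in\W_\g$.

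Let $\Omega_{jk}$ be the operator $-\sum X_i\otimes X_i$ acting on the factors $j$ and $k$ of $T\otimes T\otimes V$. Precomposition with $\Omega_{23}$ is multiplication by $B$, and precomposition with $\Omega_{13}$ is $\tau B\tau$. Precomposition with $\Omega_{12}$ is the \emph{classifying endomorphism} $K$ of \cite{SW}. On the class of a summand $U\subset T\otimes T$ with Casimir eigenvalue $C_U$ it acts by $\kappa=C_T-\frac12C_U$:
\begin{equation}\label{kappa}
\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|c|c|c|c|}\hline
 &\kappa_\C=C_T&\kappa_{\Sym^2_0T}&\kappa_\g&\kappa_{\g^\perp}\\\hline
 \so_n&1-n&1&-1&\text{---}\\
 \g_2&-4&\frac23&0&-2\\
 \spin_7&-\frac{21}4&\frac34&-\frac14&-\frac94\\\hline
\end{array}
\end{equation}

\begin{Lemma}[Recursion Formula]\label{rec}
On $\W$ we have $K+B+\tau B\tau=C_T$. In particular, if $KF=\kappa F$ and $\tau F=\pm F$, then $\big(B-\frac12(C_T-\kappa)\big)F$ has $\tau$--eigenvalue $\mp1$.
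\end{Lemma}

\begin{proof}
The Casimir of $T\otimes T\otimes V$ is $2C_T+C_\la-2(\Omega_{12}+\Omega_{13}+\Omega_{23})$. Precomposing an invariant map to $V$ with it multiplies the map by $C_\la$. This is the formula. Applied to $F$ it gives $\pm\tau(BF)=(C_T-\kappa)F-BF$, which is the second claim.
\end{proof}

Now let $G$ be $\SO(n)$, $\G_2$ or $\Spin(7)$. Let $\Pi$ be the projection to $\W_{\g^\perp}$, and put $JF:=\ip\one F\one$, which is $\dim T$ times the projection to $\W_\C$. With the constants of Theorem \ref{main}(c), table \eqref{kappa} says that $K=q\tau+(s+C_T)\,\id-pJ-2\Pi$. Multiplying the Recursion Formula by $\tau$ we obtain
\begin{equation}\label{key}
 \tau B+B\tau+s\tau\;=\;pJ-q\,\id-2\Pi.
\end{equation}
Applied to the element $B$ this gives
\begin{equation}\label{square}
 \tau(B^2)\;=\;B^2+(s-q)B.
\end{equation}
Thus $B^2+\frac12(s-q)B$ is fixed by $\tau$, and $\Pi$ annihilates $\one$, $B$ and $B^2$.

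\section{Bochner Identities and the Weyl Group}\label{boch}

In this section $G$ is $\SO(n)$, $\G_2$ or $\Spin(7)$. A \emph{universal formula} of degree at most $k$ is an invariant element of $\End T\otimes\mathcal U^{\le k}\g$. It defines an element of $\W$ for every $\la$. The power $B^k$ is an example, and so are $\tau(B^k)$ and $\Pi(B^k)$, since $\tau$ and $\Pi$ act on the factor $\End T$ only.

\begin{Lemma}[Coefficients of Universal Formulas]\label{univ}
Let $F$ be a universal formula of degree at most $k$. For each weight $\e$ of $T$ there is a polynomial $f_\e(l)$ of degree at most $k$ which is the coefficient of $\pr_\e$ in $F$ whenever $\e$ is relevant. These polynomials are equivariant: $f_{w\e}(wl)=f_\e(l)$ for all $w$ in the Weyl group.
\end{Lemma}

\begin{proof}
Let $\e$ be relevant. Choose a vector $t\in T$ of weight $\e$, independent of $\la$, and a highest weight vector $v\in V$. Let $\phi$ be the linear form on $T\otimes V$ which projects to $V_{\la+\e}$ and takes the coordinate of the highest weight vector. It vanishes on all weight spaces other than that of $\la+\e$, and
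\[
 \phi(x\otimes Yu)\;=\;-\phi(Yx\otimes u)\qquad\text{for }Y\in\n_-,\ x\in T,\ u\in V,
\]
where $\n_-$ is the sum of the negative root spaces. As $v$ generates $V$ under $\n_-$, the form $\phi$ is determined by $\phi(t\otimes v)$, which is therefore nonzero.

Write $F$ in Poincar\'e--Birkhoff--Witt order. Terms ending in a positive root vector annihilate $t\otimes v$. The others have the form $A\otimes Y_1\cdots Y_mH$, with $Y_j\in\n_-$ and $H$ a polynomial of degree at most $k$ in the Cartan subalgebra. Such a term contributes
\[
 (-1)^mH(\la)\,\phi(Y_m\cdots Y_1At\otimes v)\;=\;\text{const}\cdot H(\la)\,\phi(t\otimes v)
\]
to $\phi(F(t\otimes v))$, with a constant independent of $\la$. Since $\phi\circ F$ is $\phi$ times the coefficient of $\pr_\e$, this proves the first claim.

For $m\ge0$ the partial trace $\tr_T(FB^m)$ is central in $\Ug$ and acts on $V$ by $\ip F{B^m}$. On the Zariski dense set of $\la$ for which all weights are relevant, this number is $\sum_\e d_\e\,b_\e^m f_\e$. By Harish-Chandra's theorem this sum is therefore an invariant function of $l$. As $d_\e$ and $b_\e$ are equivariant, we get
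\[
 \sum_\e d_\e(l)\,b_\e(l)^m\,\big(f_{w\e}(wl)-f_\e(l)\big)\;=\;0\qquad\text{for all }m\ge0.
\]
For generic $l$ the $b_\e(l)$ are distinct and the $d_\e(l)$ are nonzero. By Vandermonde's determinant every difference vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
The dimension of $\W_{\g^\perp}$ is the multiplicity of $V$ in $\g^\perp\otimes V$. By Lemma \ref{rel} it is $0$ if $\ip\la{\alpha_0^\vee}=0$, and $1$ otherwise. We show that the universal formula $F:=\Pi(B^3)$ is a nonzero constant multiple of $\beta$.

\smallskip\noindent\emph{The nonzero weights.} Let $(\e,\alpha_0)>0$. If $\ip\la{\alpha_0^\vee}=0$ and the other coordinates of $\la$ are positive, then $\e$ is relevant and $F=0$. So the polynomial $f_\e$ vanishes on the hyperplane $\ip l{\alpha_0^\vee}=1$. All short roots are conjugate to $\alpha_0$. By equivariance $f_\e$ is thus divisible by $\ip l{\alpha^\vee}-1$ for \emph{every} short root $\alpha$ with $(\e,\alpha)>0$. For $\e\ne0$ there are exactly three such roots, while $\deg f_\e\le3$. Hence $f_\e=\gamma\beta_\e$ for a constant $\gamma$. This constant does not depend on $\e$, because the nonzero weights form one orbit. For $\Spin(7)$ we conclude that $F=\gamma\beta$.

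\smallskip\noindent\emph{The zero weight of $\G_2$.} Here $C_\la=-\frac23(a^2+3ab+3b^2+5a+9b)$. We claim that
\begin{equation}\label{cubic}
 \beta\;=\;(3B+4)\big(9B^2+27B+\tfrac92C_\la\big).
\end{equation}
The coefficients on both sides are equivariant, so it suffices to compare them at $\e_1$ and $0$. With $3b_{\e_1}=2a+3b$ the right side becomes $(2a+3b+4)\,a\,(a+3b+3)=\beta_{\e_1}$. With $b_0=-2$ it becomes $36-9C_\la=\beta_0$. This proves \eqref{cubic}.

From the definition of $B$ we have $\ip B\one=0$ and $\ip BB=-2C_\la$. By \eqref{square} the element $B^2+2B$ is orthogonal to $B$, so $\ip{B^3}\one=4C_\la$. Expanding \eqref{cubic} gives
\[
 \ip\beta\one\;=\;27\cdot4C_\la-117\cdot2C_\la+7\cdot18C_\la\;=\;0.
\]
Thus $F-\gamma\beta$ is a multiple of $\pr_0$ orthogonal to $\one$, and again $F=\gamma\beta$.

\smallskip\noindent\emph{The constant.} Take $V=T$. Then $B$ has the four distinct eigenvalues \eqref{kappa} on the four summands of $T\otimes T$, so $\one,B,B^2,B^3$ span $\W$. The projection $\Pi$ is nonzero, as $\ip{\e_1}{\alpha_0^\vee}=1$, but it annihilates the first three. Hence $\Pi(B^3)\neq0$ and $\gamma\ne0$.

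\smallskip
It follows that $\beta\in\W_{\g^\perp}$ for every $\la$. If $\ip\la{\alpha_0^\vee}\ge1$, then $\beta_{\e_1}>0$, so $\beta$ spans this class.
\end{proof}

To compare with \cite{SW}, note that the values of $\ip l{\alpha^\vee}$ on the positive short roots are
\[
\begin{array}{lllll}
 a+1,&a+3b+4,&2a+3b+5&\quad\text{for }\G_2,&\la=a\omega_1+b\omega_2,\\[1mm]
 c+1,&2b+c+3,&2a+2b+c+5&\quad\text{for }\Spin(7),&\la=a\omega_1+b\omega_2+c\omega_3.
\end{array}
\]
Inserting them in \eqref{beta} gives the coefficients of $F_{\mathrm{Bochner}}$ listed there. For example, in holonomy $\Spin(7)$,
\[
 \beta_{\e_4}=(c+2)(2b+c+4)(2a+2b+c+4),\qquad
 \beta_{-\e_4}=-c\,(2b+c+2)(2a+2b+c+6).
\]
Formula \eqref{cubic} is $27$ times the cubic polynomial of \cite[Theorem 8.6]{SW}.

\section{A Basis of Eigenvectors}

Since $\Pi$ takes values in $\C\beta$, equation \eqref{key} says that $\tau$ and $B$ anticommute up to terms which we already control. This is all that the recursion needs.

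\medskip
\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $S_0,S_1,\ldots$ be the terms of \eqref{seq}, let $\sigma_j:=(-1)^{\deg S_j}$, and let $U_j$ be the span of $S_0,\ldots,S_j$, with $U_{-1}=0$. We claim that
\begin{equation}\label{flag}
 \tau S_j\;\in\;\sigma_jS_j+U_{j-1}.
\end{equation}
This is clear for $\one$, $B$ and $\beta$, and for $B^2$ it is \eqref{square}. For $j\ge4$ we have $S_j=BS_{j-2}$ and $BU_{j-3}\subset U_{j-1}$, and $U_{j-1}$ contains $\one$ and $\beta$. By \eqref{key} and induction,
\[
 \tau S_j\;\equiv\;-B\,\tau S_{j-2}\;\equiv\;-\sigma_{j-2}S_j\;=\;\sigma_jS_j\pmod{U_{j-1}},
\]
which proves \eqref{flag}.

The $S_j$ have real coefficients, so the scalar product is nondegenerate on each $U_j$. Let $P_j$ be the component of $S_j$ orthogonal to $U_{j-1}$. The isometry $\tau$ preserves $U_{j-1}$, so \eqref{flag} gives $\tau P_j=\sigma_jP_j$. We have $P_0=\one$, $P_1=B$ and $P_3=\beta$. Any other $P_j$ is orthogonal to $\one$ and $\beta$. It therefore lies in $\W_{\Sym^2_0T}$ if $\sigma_j=1$, and in $\W_\g$ if $\sigma_j=-1$. For $\SO(n)$ and $\G_2$ all $P_j$ are polynomials in $B$, by $\beta=0$ and \eqref{cubic} respectively.

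It remains to see what the $P_j$ span. By Lemma \ref{sep} we have $\C[B]=\W$, unless both weights $\pm\e$ of one of the two pairs there are relevant and $(l,\e)=0$. In that case $\C[B]$ is the hyperplane $f_\e=f_{-\e}$. For $\Spin(7)$ it does not contain $\beta$, since $\beta_{\e_4}>0\ge\beta_{-\e_4}$, so the $P_j$ still span $\W$.

For $\SO(2r)$ we have $d_{\e_r}=d_{-\e_r}$ by \eqref{b}, so the orthogonal complement of $\C[B]$ is spanned by $D:=\pr_{\e_r}-\pr_{-\e_r}$. This line is $\tau$--invariant by \eqref{flag}. Moreover $BD=(1-r)D$ and $JD=0$. Now \eqref{key} reads $\big(2(1-r)+2r-1\big)\tau D=-D$, that is $\tau D=-D$.
\end{proof}

In particular the vectors of odd degree, together with $D$ where it occurs, form a basis of the pure curvature formulas. The first nontrivial vector is
\[
 P_2\;=\;B^2+\tfrac12(s-q)\,B+\frac{2\,C_\la}{\dim T}.
\]
As every $P_j$ lies in one class, the recursion step of Lemma \ref{rec} applies to each of them. For $\SO(n)$ that step followed by projection orthogonal to $\one$ always stays within a class and raises the degree in $B$ by one. This gives the recursive form of the basis in \cite[Section 4]{SW}.

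\section{The Matrix of the Twist}

\begin{proof}[Proof of Theorem \ref{main}(c)]
We have $J\pr_\e=d_\e\one$. If $\beta\neq0$, then $\Pi\,\pr_\e=d_\e\beta_\e\,\beta/\ip\beta\beta$ by part (a), and otherwise $\Pi=0$. So \eqref{mat} is the coefficient of $\pr_\te$ in \eqref{key} applied to $\pr_\e$.

Suppose that $b_\e+b_\te+s=0$ for relevant weights $\e,\te$. We claim that $b_\e\ne b_{\e'}$ for every other weight $\e'$ of $T$. If not, we are in one of the two cases of Lemma \ref{sep}, with $(l,\e)=0$. In both cases $b_\e+b_\te+s=(l,\e+\te)+1$, so $(l,\te)=-1$ and $\te\ne\pm\e$. Then one of $\te\pm\e$ is a root $\alpha$ with $(\te,\alpha)=1$. It follows that $(l+\te,\alpha)=0$, which is impossible as $\la+\te$ is dominant. This proves the claim. So for given $\te$ there is at most one such $\e$, and $\tau\one=\one$ determines the missing entry.

Whenever $b_\e$ differs from all other $b_{\e'}$ we have
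\[
 \pr_\e\;=\;\prod_{\e'\ne\e}\frac{B-b_{\e'}}{b_\e-b_{\e'}},
\]
the product taken over all other weights of $T$. By Lemma \ref{univ}, applied to the universal formulas $\tau(B^k)$, the entry $\tau_{\e\te}$ at all such $\la$ is the value of a single rational function which is regular there. This function satisfies \eqref{mat} on a Zariski dense set. So it is the solution of \eqref{mat}, provided that $b_\e+b_\te+s$ is not identically zero. By \eqref{b} that happens only for $\SO(2r+1)$ and $\e=\te=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(d)]
Every $F\in\W$ preserves $E\otimes V$ and $\bar E\otimes V$, so $\W=\W_+\oplus\W_-$ with units $\one_+$ and $\one_-$. Transposition exchanges $\End E$ and $\End\bar E$. Hence $\tau$ exchanges $\W_+$ and $\W_-$, as well as their units. This gives the vanishing entries and the basis.

We have $C_T=-n$, and $\Omega_{12}$ has the eigenvalues $-n$ and $0$ on the trivial and the adjoint summand of $E\otimes\bar E$. As $\ip{\one_\pm}{\one_\pm}=n$, this means $KF=-\ip{\one_+}F\one_+-\ip{\one_-}F\one_-$. The Recursion Formula becomes
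\[
 (\tau B+B\tau+n\tau)F\;=\;\ip{\one_+}F\one_-+\ip{\one_-}F\one_+.
\]
For $F=\pr_\e$ and $\te$ of the opposite type we get $(b_\e+b_\te+n)\,\tau_{\e\te}=d_\e$. The factor on the left cannot vanish, since $d_\e>0$.
\end{proof}

\begin{Remark}[Quaternionic Holonomies]\label{quat}\upshape
The same argument covers the remaining holonomies, for which see also \cite{H3}. Replace $T$ by the defining representation $E$ of $\mathfrak{sp}(n)$, with orthonormal weights $\pm\e_k$, and replace transposition by the symplectic adjoint. Lemmas \ref{rel} and \ref{rec} hold with the same proofs. The weights form a single chain, so the $b_\e$ are distinct. The eigenvalues of $\Omega_{12}$ on $\C$, $\Lambda^2_0E$ and $\Sym^2E$ are $-2n-1$, $-1$ and $1$, whence $K=-\tau-J$. Thus \eqref{key} holds with $\Pi=0$ and $(s,p,q)=(2n+1,1,-1)$. This yields the basis of (b) with $\beta=0$, and the matrix \eqref{mat}, whose right side is now positive.

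For $\Sp(1)\Sp(n)$ we have $T=H\otimes E$, and $(\W,\tau)$ is the tensor product of the two pairs just described for $H$ and $E$. For $\Sp(n)$ the first factor is $\End H$ with its symplectic adjoint.
\end{Remark}

\begin{thebibliography}{KNV11}

\bibitem[B97]{B}
\textsc{Branson, T.:} \textit{Stein--Weiss operators and ellipticity,} J. Funct. Anal. 151 (1997), 334--383.

\bibitem[CGH00]{CGH}
\textsc{Calderbank, D., Gauduchon, P. \& Herzlich, M.:} \textit{Refined Kato inequalities and conformal weights in Riemannian geometry,} J. Funct. Anal. 173 (2000), 214--255.

\bibitem[F76]{F}
\textsc{Fegan, H. D.:} \textit{Conformally invariant first order differential operators,} Quart. J. Math. Oxford (2) 27 (1976), 371--378.

\bibitem[G91]{G}
\textsc{Gauduchon, P.:} \textit{Structures de Weyl et th\'eor\`emes d'annulation sur une vari\'et\'e conforme autoduale,} Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 18 (1991), 563--629.

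\bibitem[H04]{H3}
\textsc{Homma, Y.:} \textit{Estimating the eigenvalues on quaternionic K\"ahler manifolds,} arXiv:math/0405384.

\bibitem[H05]{H1}
\textsc{Homma, Y.:} \textit{Bochner identities for K\"ahlerian gradients,} Math. Ann. 333 (2005), 181--211.

\bibitem[H06]{H2}
\textsc{Homma, Y.:} \textit{Bochner--Weitzenb\"ock formulas and curvature actions on Riemannian manifolds,} Trans. Amer. Math. Soc. 358 (2006), 87--114.

\bibitem[Hu72]{Hu}
\textsc{Humphreys, J. E.:} \textit{Introduction to Lie Algebras and Representation Theory,} Graduate Texts in Mathematics 9, Springer, 1972.

\bibitem[KNV11]{KNV}
\textsc{Khoroshkin, S., Nazarov, M. \& Vinberg, E.:} \textit{A generalized Harish-Chandra isomorphism,} Adv. Math. 226 (2011), 1168--1180.

\bibitem[K75]{K}
\textsc{Kostant, B.:} \textit{On the tensor product of a finite and an infinite dimensional representation,} J. Funct. Anal. 20 (1975), 257--285.

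\bibitem[PRV67]{PRV}
\textsc{Parthasarathy, K. R., Ranga Rao, R. \& Varadarajan, V. S.:} \textit{Representations of complex semi-simple Lie groups and Lie algebras,} Ann. of Math. 85 (1967), 383--429.

\bibitem[SW07]{SW}
\textsc{Semmelmann, U. \& Weingart, G.:} \textit{The Weitzenb\"ock Machine,} arXiv:math/0702031; Compos. Math. 146 (2010), 507--540. Section and theorem numbers refer to the arXiv version of February 2007.

\end{thebibliography}
\end{document}
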